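\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\dd}{\,{\rm d}}

\title{Multiple mergers and the distance between\\ Galton-Watson and birth-death genealogies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample $k$ particles uniformly from a continuous-time Galton-Watson tree at time $T$. How far is their ancestral tree from one produced by a birth-death process? We show that in total variation, up to an absolute constant factor, the distance equals the probability that the sample has a multiple merger. This holds for every non-explosive offspring distribution, every $T$ and every $k\ge3$. We use it to strengthen the near-critical limit theorem of Harris, Johnston and Roberts in two ways. First, we replace its moment assumptions by necessary and sufficient conditions. Convergence of the split times of three particles already forces convergence for every sample size, whereas two particles do not suffice. Second, under the original assumptions, we find the exact order of the total variation error, uniformly in $k$, and hence exactly how fast $k$ may grow with $T$.
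\end{abstract}

\section{Introduction}

Consider a population descended from one particle, in which each particle dies at rate $r$ and leaves a random number of children distributed as $L$. Given that at least $k$ particles are alive at time $T$, we pick $k$ of them uniformly without replacement and look at the tree formed by their lines of descent.

Harris, Johnston and Roberts \cite{HJR} computed the law of this tree for birth-death processes. Their main result \cite[Theorem 3]{HJR} concerns offspring distributions, depending on $T$, for which $T(\E[L]-1)$ converges, the variance has a positive limit and $L^2$ is uniformly integrable. For each fixed $k$, the rescaled tree then converges in distribution to the same limit as for near-critical birth-death processes. This limit has the topology of Kingman's coalescent, and its split times are a mixture of independent and identically distributed random variables. We call it the \emph{near-critical limit}.

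Which offspring distributions lead to this limit? How fast is the convergence? How large may $k$ be? We answer all three questions by means of one inequality. Let $\eps_k$ be the probability that, somewhere in the sampled tree, three or more lines merge at once. Birth-death trees have no such mergers, so our tree is at total variation distance at least $\eps_k$ from all of them. Our main result, Theorem \ref{mainthm}, says that it is within $C\eps_k$ of one of them, where $C$ is an absolute constant. The process may be subcritical, critical or supercritical, $L$ may have infinite mean, and there is no restriction on $T$ or on $k\ge3$.

Some special cases show what this gives. Fix a critical offspring distribution, let $T$ be large, and let $d$ be the total variation distance between the rescaled tree of $k\ge 3$ particles and its limit. The symbol $\asymp$ hides constants that do not depend on $k$ or $T$.
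\begin{itemize}
\item If $L\le2$, then $d\asymp 1\wedge(k/T)$, so the limit is valid exactly when $k=o(T)$.
\item If $\E[L^3]<\infty$ and $\P(L\ge3)>0$, then the limit is valid exactly when $k=o(\sqrt T)$, and
\[d\asymp \frac{k^2}{T}\log\frac{T}{k^2}\qquad\text{for }k^2\le T/2.\]
\item If $\P(L>n)\asymp n^{-a}$ with $2<a<3$, then $d\asymp 1\wedge (k^{a-1}T^{2-a})$, so the limit is valid exactly when $k=o(T^{(a-2)/(a-1)})$.
\end{itemize}
Theorem \ref{ratethm} gives the corresponding estimate for every family covered by \cite[Theorem 3]{HJR}. Theorem \ref{domainthm} drops the moment assumptions and identifies the whole domain of attraction of the near-critical limit.

We state the results in Section \ref{resultsec} and compare them with earlier work in Section \ref{chatsec}. Section \ref{toolsec} develops our tools, Section \ref{BDsec} proves the main inequality, and Section \ref{nearsec} applies it to the scaling limit. Two elementary lemmas on distances are left to the appendix.

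\section{Results}\label{resultsec}

Let $N_t$ be the number of particles alive at time $t$. We assume throughout that $\P(L\ge2)>0$ and that $N_t<\infty$ almost surely, which is what is needed for the sample to be defined.

Condition on $N_T\ge k$ and number the sampled particles $1,\ldots,k$. For $s\in[0,1]$, partition $\{1,\ldots,k\}$ by putting two particles in the same block when they have the same ancestor at time $sT$. Write $\Lc^k_T$ for the law of this partition-valued process. The sequence of partitions that it visits is its \emph{topology}. A split at time $T-t$ is said to have \emph{depth} $t$, or $t/T$ after rescaling. Counting a split into $j$ blocks $j-1$ times gives $k-1$ depths, which we list in uniformly random order. The tree is \emph{binary} if every split is into two blocks, and we set
\[\eps_k=\P(\text{the sampled tree is not binary}\mid N_T\ge k).\]

The laws with which we compare $\Lc^k_T$ form a two-parameter family. For $\mu\in\R$ let $c_\mu(t)=(e^{\mu t}-1)/(e^\mu-1)$, with $c_0(t)=t$. For $\theta\in(0,\infty]$, choose $\xi\in(0,\theta)$ with $\P(\xi\le s)$ proportional to $(s/(1+s))^k$. Given $\xi$, choose $k-1$ independent depths with distribution function
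\begin{equation}\label{family}
\frac{(1+\xi)c_\mu(t)}{1+\xi c_\mu(t)},\qquad t\in[0,1].
\end{equation}
Independently choose one of the $k!(k-1)!/2^{k-1}$ binary topologies uniformly, as in Kingman's coalescent. Call the resulting law $\Bc^k_{\theta,\mu}$. For a birth-death process with birth rate $\tilde\beta$ and death rate $\tilde\alpha$ we have
\begin{equation}\label{BDlaw}
\Lc^k_T=\Bc^k_{\theta,\mu},\qquad \mu=(\tilde\beta-\tilde\alpha)T,\qquad\theta=\tilde\beta\int_0^Te^{(\tilde\beta-\tilde\alpha)t}\dd t;
\end{equation}
see \cite{HJR,Lambert} or Lemma \ref{lawlem} below. The near-critical limit is $\Bc^k_{\infty,\mu}$. Our $\mu$ is the $r\mu$ of \cite{HJR}.

\subsection{Approximation by birth-death processes}

\begin{thm}\label{mainthm}
There is an absolute constant $C$ such that for every branching rate, every offspring distribution, every $T>0$ and every $k\ge3$,
\[\eps_k\le\inf_{\Bc}\,\TV(\Lc^k_T,\Bc)\le C\eps_k,\]
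where $\Bc$ ranges over the laws \eqref{BDlaw} with $\tilde\beta>0$ and $\tilde\alpha\ge0$.
\end{thm}

The quantity $\eps_k$ depends only on the law of $N_T$. Indeed, if $F(s)=\E[s^{N_T}]$, then Lemma \ref{lawlem} gives
\[1-\eps_k=\frac{k}{\P(N_T\ge k)}\int_0^1\Big(\frac{(1-s)F''(s)}{2F'(s)}\Big)^{k-1}F'(s)\dd s.\]

\subsection{The domain of attraction of the near-critical limit}

Now let both $r$ and $L$ depend on $T$ in an arbitrary way, and put
\[\psi(v)=r\big(\E[(1-v)^L]-1+v\big),\qquad \varphi(v)=\psi(v)/v,\qquad v\in(0,1].\]
We usually leave the dependence on $T$ out of the notation.

\begin{thm}\label{domainthm}
Fix $\mu\in\R$. The following statements about the limit $T\to\infty$ are equivalent.
\begin{itemize}
\item[(a)] For some $k\ge3$, the $k-1$ rescaled depths converge in distribution to those under $\Bc^k_{\infty,\mu}$.
\item[(b)] For every $k\ge2$, $\TV(\Lc^k_T,\Bc^k_{\infty,\mu})\to0$.
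\item[(c)] There are numbers $n=n_T\to\infty$ such that
\begin{equation}\label{criterion}
T\varphi(\lambda/n)\to\lambda-\mu\ \text{ for all }\lambda>0,\qquad\text{and}\qquad\lim_{\lambda\to\infty}\limsup_{T\to\infty}\frac1T\int_{\lambda/n}^1\frac{\dd v}{\psi(v)}=0.
\end{equation}
\end{itemize}
\end{thm}

The second condition in \eqref{criterion} does not follow from the first.

\begin{ex}
Take $r=1$, and let $L=m_T\ge2$ with probability $1/m_T$ and $L=0$ otherwise. The first condition holds with $\mu=0$ exactly when $n\sim T(m_T-1)/2$. Since $\psi(v)\asymp v\wedge m_Tv^2$, the sample converges to the critical limit $\Bc^k_{\infty,0}$ if and only if $\log m_T=o(T)$.
\end{ex}

One cannot allow $k=2$ in (a), as the next result shows when we apply it to the law of the depth under $\Bc^2_{\infty,\mu}$.

\begin{prop}\label{pairprop}
For every continuous probability distribution on $[0,1]$, there is a family of critical offspring distributions, each of bounded support, for which the rescaled depth of a sample of two converges to that distribution while $\eps_3\to1/2$.
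\end{prop}

\subsection{Rates of convergence and large samples}

We return to the assumptions of \cite[Theorem 3]{HJR}: the rate $r$ is fixed, and
\begin{equation}\label{HJRhyp}
rT(\E[L]-1)\to\mu,\qquad \E[L(L-1)]\to\sigma^2>0,\qquad L^2\text{ is uniformly integrable.}
\end{equation}
Define
\[\mu_T=rT(\E[L\wedge T]-1),\qquad \Theta_T(y)=\E\big[(L\wedge T)(1\wedge Ly)^2;\,L\ge3\big].\]

\begin{thm}\label{ratethm}
Assume \eqref{HJRhyp}. For all large $T$ and all $3\le k\le T/2$,
\begin{equation}\label{rate}
\TV(\Lc^k_T,\Bc^k_{\infty,\mu})\asymp\frac kT+|\mu_T-\mu|+\frac kT\int_{k/T}^1\Big(1\wedge\frac{k\Theta_T(y)}{y}\Big)\frac{\dd y}{y^2},
\end{equation}
with constants independent of $k$ and $T$. For $k>T/2$ the distance is bounded away from zero. In particular, if $k=k_T\ge3$, then the distance tends to zero if and only if
\[k=o(T)\qquad\text{and}\qquad T\,\Theta_T(k/T)\to0.\]
\end{thm}

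In the three examples of the introduction we have, for $y\in[1/T,1]$, respectively $\Theta_T(y)=0$, $\Theta_T(y)\asymp y^2$ and $\Theta_T(y)\asymp y^{a-1}$. The estimates given there follow by evaluating \eqref{rate}.

\subsection{Heuristic explanation}

Suppose that we keep each particle at time $T$ independently with probability $y$. If a particle at depth $t$ has a kept descendant with probability $v$, then the ancestral lines at that depth split at rate $v\varphi'(v)$. A split is into three or more lines with probability $\rho(v)=-v\varphi''(v)/(2\varphi'(v))$. Thus $\rho$ measures both the frequency of multiple mergers and the curvature of $\varphi$, and $\varphi$ is affine exactly for birth-death processes. If $\eps_k$ is small, we expect $\rho$ to be $O(\eps_k/k)$ at the values of $v$ that the sample typically sees. Replacing $\varphi$ by a tangent line should then cost $O(\eps_k)$ over the $k-1$ splits.

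There are two difficulties. A sample of fixed size corresponds to a random $y$, and without assumptions on $L$ we do not know in advance where $y$ lies, or even that it has only one typical order of magnitude. Also, errors in the growth rate accumulate over time, and adding them split by split loses a logarithmic factor. We treat the first difficulty in Section \ref{locatesec}. For the second we bound that part of the error in Hellinger distance.

\section{Further discussion of the results}\label{chatsec}

For two particles, the critical and near-critical limits go back to Durrett \cite{Durrett} and O'Connell \cite{OConnell}. The closest extension of \cite[Theorem 3]{HJR} is due to Harris, Johnston and Pardo \cite{HJP}. They take a fixed critical offspring distribution for which $\psi$ is regularly varying with index in $(1,2]$. Index $2$, which allows infinite variance, gives the limit $\Bc^k_{\infty,0}$, and smaller indices give limits with multiple mergers. The binary limit has also been obtained in varying environments \cite{BFS,HPP}, and studied through the Feller diffusion \cite{BG} and the Brownian excursion \cite{BH}. These limit theorems give sufficient conditions for a fixed sample size. We are not aware of an earlier bound like Theorem \ref{mainthm}, or of an earlier sharp rate or sharp range of $k$ for the near-critical limit.

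For exchangeable populations of constant size, it is classical that Kingman's coalescent arises exactly when triple mergers are negligible; see M\"ohle \cite{Mohle}, who also gives total variation bounds, and M\"ohle and Sagitov \cite{MS}. Melfi and Viswanath \cite{MV} found sample-size thresholds for the Wright-Fisher model. Our results play a similar role for branching populations, where the random population size prevents the ancestral process from being Markov.

We start from known exact formulas. Johnston \cite[Theorem 3.2]{Johnston} gave the joint density of the split times for a general offspring distribution. The representation of a uniform sample as a mixture of Bernoulli samples is due to Lambert \cite{Lambert}, and was developed by Johnston and Lambert \cite{JL}. Lemma \ref{lawlem} is a form of these results. The description of binary trees by independent depths and a scale function comes from the theory of coalescent point processes \cite{LS}, and we also use the reduced tree of \cite{FSS}. What we add is the stability analysis that begins in Section \ref{lowersec}. We make no attempt to optimise the constant $C$.

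\section{Bernoulli samples}\label{toolsec}

In this section and the next, $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$.

\subsection{Generating functions}

We have $\varphi(v)=r-r\sum_{j\ge0}\P(L>j)(1-v)^j$. Define
\[\beta=\varphi',\qquad b(v)=v\beta(v),\qquad\gamma=b-\varphi,\qquad\rho(v)=-\frac{v\beta'(v)}{2\beta(v)}.\]
Then $\beta$ is positive, non-increasing and convex, $\psi''$ is non-negative and non-increasing, $\varphi(1)\ge0$, and
\[\psi'=\varphi+b,\qquad\psi''=2(1-\rho)\beta,\qquad\gamma'=-2\rho\beta.\]
If $L_v$ is binomial with parameters $L$ and $v$, then
\begin{equation}\label{binom}
vb(v)=r\P(L_v\ge2),\qquad\rho(v)=\P(L_v\ge3\mid L_v\ge2).
\end{equation}
For a birth-death process, $\beta$ is the birth rate, $\gamma$ is the growth rate and $\rho=0$.

For $y\in(0,1]$ let $u_t=u_t(y)=1-\E[(1-y)^{N_t}]$. We use dots for derivatives in $t$, and write $u_t'$ for the derivative in $y$. The backward equation \cite[Chapter III]{AN} reads $\dot u_t=-\psi(u_t)$, so $u_t'=\exp(-\int_0^t\psi'(u_s)\dd s)$. Put
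\[W_y(t)=\exp\int_0^tb(u_s)\dd s,\qquad\Gamma_y(t)=\int_0^t\gamma(u_s)\dd s.\]
Differentiating in $t$, one checks that
\begin{equation}\label{flow}
yu_t'=\frac{u_t}{W_y(t)},\qquad\varphi(u_t)=\frac{\varphi(y)}{W_y(t)},\qquad e^{\Gamma_y(t)}=\frac{u_tW_y(t)}y,\qquad\dot W_y(t)=y\beta(u_t)e^{\Gamma_y(t)}.
\end{equation}
We will use two sub-probability densities on $[0,T]$,
\[f_y(t)=\frac{\dot W_y(t)}{W_y(t)^2}=y\beta(u_t)u_t',\qquad g_y(t)=(1-\rho(u_t))f_y(t)=\frac y2\psi''(u_t)u_t'.\]
Since $\int_0^tf_y=1-yu_t'/u_t$ and $2\int_0^tg_y=-yu_t''/u_t'$, the identities \eqref{flow} give
\begin{equation}\label{gamder}
y\,\partial_y\Gamma_y(t)=-2\int_0^t(f_y-g_y),\qquad 2\varphi(y)\int_0^tg_y=\psi'(y)-\psi'(u_t).
\end{equation}
Finally we define the following functions of $y$:
\[z=u_T,\qquad p=yz',\qquad X=\int_0^Tf_y=1-\frac1{W_y(T)},\qquad x=\int_0^Tg_y=-\frac{yz''}{2z'},\qquad\rb=1-\frac xX.\]
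The function $z$ is increasing and concave, with $z(0+)=0$. Note that $\rb\le1-x$ and $1-X\le1-x$. We write ${\rm d}z$ for $z'(y)\dd y$, and limits of integration against ${\rm d}z$ refer to $y$. Then
\begin{equation}\label{diffs}
p=z(1-X),\qquad{\rm d}p=(1-2x)\dd z,\qquad z\dd X=(1-2\rb)X\dd z.
\end{equation}

\subsection{The law of the sample}

Give the particles alive at time $T$ independent marks, uniform on $[0,1]$. Those with marks at most $y$ form the \emph{$y$-sample}, whose size we call $K_y$. We take our sample of size $k$ to be the particles with the $k$ smallest marks, and let $Y$ be the $k$th smallest mark, with $Y=\infty$ if $N_T<k$. All samples are numbered in uniformly random order.

\begin{lem}\label{lawlem}
On the event that $K_y=n\ge1$ and the $y$-sample is binary, its topology is uniform and independent of its depths, which have sub-probability density $p(y)\prod_{i=1}^{n-1}g_y(t_i)$. For $k\ge2$, on the event that the sample of size $k$ exists and is binary, its topology is uniform and independent of $Y$ and the depths, whose joint law is
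\begin{equation}\label{binlaw}
k\prod_{i=1}^{k-1}g_y(t_i)\dd t_1\cdots{\rm d}t_{k-1}\dd z.
\end{equation}
\end{lem}

\begin{proof}
Fix a topology on $n$ leaves with splits into $j_1,j_2,\ldots$ blocks at depths $t_1>t_2>\cdots$. We use the branching property to count the expected number of ordered $n$-tuples that have this tree and make up the entire $y$-sample. Each leaf contributes a factor $y$. An edge from depth $s$ to depth $t<s$ contributes $\E[N_{s-t}(1-u_t)^{N_{s-t}-1}]=u_s'/u_t'$. A split into $j$ blocks at depth $t$ contributes
\[r\E[L(L-1)\cdots(L-j+1)(1-u_t)^{L-j}]\dd t=|\psi^{(j)}(u_t)|\dd t.\]
The edge factors telescope. Dividing by the number of orderings, we find that the tree has density
\begin{equation}\label{genlaw}
\frac{y^nz'(y)}{n!}\prod_i|\psi^{(j_i)}(u_{t_i})|\,(u_{t_i}')^{j_i-1}.
\end{equation}
Summing over binary topologies proves the first statement. The second follows because $\P(Y\in{\rm d}y\mid N_T)=\P(K_y=k\mid N_T)\,k\dd y/y$, and given the population, both samples are uniform.
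\end{proof}

In particular $x<1$, since $\sum_npx^{n-1}\le1$. Define
\[G(y)=\P(K_y\ge k)=\P(Y\le y),\qquad G_b(y)=\P(K_y\ge k,\text{ the $y$-sample is binary})=\frac{px^{k-1}}{1-x}.\]
Thus $G(1)=\P(N_T\ge k)$, $G\le z$ and $G_b\le zx^{k-1}$.

\subsection{Lower bounds on the probability of a multiple merger}\label{lowersec}

Let $\pi(y)=y(1-x)/x$, so that $x=y/(y+\pi)$, and let
\[R(y)=zX^{k-1}-\int_0^ykx^{k-1}\dd z.\]

\begin{lem}\label{lowerlem}
Let $k\ge3$ and $D\ge\eps_kG(1)$.
\begin{itemize}
\item[(i)] We have $\pi'\ge0$ and $k^2\int_0^1x^{k-1}\pi'\dd z\le9D$. Moreover
\begin{equation}\label{dGb}
kx^{k-1}\dd z-{\rm d}G_b=\Big(\frac{(k-1)x}{1-x}+\frac{x^2}{(1-x)^2}\Big)x^{k-1}\pi'\dd z.
\end{equation}
\item[(ii)] We have $G\ge zX^{k-1}\ge z-kp$ and $R\le D$. Wherever $\rb\le1/20$,
\begin{equation}\label{dR}
{\rm d}R\ge\tfrac19\,kX^{k-1}(1\wedge k\rb)\dd z.
\end{equation}
\end{itemize}
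\end{lem}

\begin{proof}
(i) Put $A=-z''/z'=\int_0^T\psi''(u_t)u_t'\dd t$ and $S=\int_0^T|\psi'''(u_t)|(u_t')^2\dd t$. Differentiating under the integral gives $A'=-S-A^2/2$; that is, $S$ is the Schwarzian derivative of $z$. Since $y+\pi=2/A$, we get $\pi'=2S/A^2\ge0$.

Consider topologies with one triple merger and $k-3$ binary ones. If the triple merger happens when there are $n$ lines, their number is that of binary topologies multiplied by
\[\binom n3\Big/\Big(\binom n2\binom{n-1}2\Big)=\frac2{3(n-1)}\ge\frac2{3(k-1)}.\]
By \eqref{genlaw}, the probability that $K_y=k$ and the $y$-sample has such a topology is at least
\[\frac{y^kz'}{k!}\cdot\frac{k!(k-1)!}{2^{k-1}}\cdot\frac2{3(k-1)}\cdot\frac{SA^{k-3}}{(k-3)!}=\frac{k-2}3\,px^{k-1}\pi'.\]
Integrating against $k\dd y/y$ gives the integral bound, because $k-2\ge k/3$. Equation \eqref{dGb} follows from $yp'=(1-2x)p$ and $yx'=x(1-x)-x^2\pi'$.

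(ii) Given $K_y\ge1$, the ancestors of the $y$-sample form a time-inhomogeneous branching process, in which a line at depth $t$ splits into $j\ge2$ lines at rate $r\P(L_{u_t}=j)/u_t$. The total rate is $b(u_t)$ by \eqref{binom}. Keeping only two lines at each split leaves a time-changed Yule process, whose final size is at least $k$ with probability $X^{k-1}$. Hence $G\ge zX^{k-1}\ge z-kp$. By \eqref{binlaw}, $G(y)-\int_0^ykx^{k-1}\dd z$ is the probability that $Y\le y$ and the sample is not binary, so $R\le D$.

By \eqref{diffs},
\[{\rm d}R=kX^{k-1}\Big(1-(1-\rb)^{k-1}-\frac{2(k-1)}k\rb\Big)\dd z.\]
Let $a=(k-1)\rb$. The bracket is at least $1-e^{-a}-2a/k$. This is at least $a/6$ if $a\le1/3$, and at least $5/18-2\rb\ge1/6$ otherwise.
\end{proof}

\subsection{Consequences of concavity}

Let $J=J(y)$ be the interval with endpoints $y$ and $z(y)$, which $u_t$ traverses monotonically, and let $v(y)=y\vee z(y)$. If $\varphi(y)\ne0$, then by \eqref{flow}
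\begin{equation}\label{subst}
f_y(t)\dd t=\frac{\beta(u_t)\,|{\rm d}u_t|}{|\varphi(y)|},\qquad\int_J\beta=X|\varphi(y)|,\qquad\int_J\rho\beta=\rb X|\varphi(y)|.
\end{equation}
So $\rb$ is the average of $\rho$ over $J$ with weight $\beta$.

\begin{lem}\label{concavelem}
Suppose that $\rb(y)\le1/4$, and write $v=v(y)$. Then
\begin{itemize}
\item[(i)] $\int_0^T\big(1-\beta(v)/\beta(u_t)\big)f_y(t)\dd t\le2\rb X$, and $\beta(v)|J|\ge(1-2\rb)X|\varphi(y)|$;
\item[(ii)] $\int_w^v\rho\beta\le8\rb\,\beta(v)(v-w)$ for $w\in J$, and $\rho(v)\le8\rb$;
\item[(iii)] $0\le\gamma(u_t)-\gamma(v)\le2\rb\,|\varphi(y)|$ for $t\le T$.
\end{itemize}
\end{lem}

\begin{proof}
If $\varphi(y)=0$ then $u_t\equiv y$ and everything is trivial. Otherwise (i) follows from \eqref{subst} and
\[\int_J(\beta(s)-\beta(v))\dd s=\int_J(s-\min J)|\beta'(s)|\dd s\le2\int_J\rho\beta.\]
For (ii) we claim that $\int_w^v\rho\beta\le4\frac{v-w}{|J|}\int_J\rho\beta$. This is clear if $w$ lies below the midpoint $c$ of $J$. If $w\ge c$ it holds because $\rho\beta=s|\beta'(s)|/2$, where $|\beta'|$ is non-increasing and $v/2\le s\le v$ on $[c,v]$. By (i), $\int_J\rho\beta\le2\rb\beta(v)|J|$. This proves the first half of (ii), and letting $w\uparrow v$ proves the second. Part (iii) follows from $\gamma'=-2\rho\beta$ and \eqref{subst}.
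\end{proof}

\section{Approximation by birth-death processes}\label{BDsec}

The lower bound in Theorem \ref{mainthm} holds because birth-death genealogies are binary. For the upper bound, fix $\eta=10^{-4}$, and let $\eps_0$ be an absolute constant, small enough for the estimates below. It suffices to show that whenever
\[0<\eps\le\eps_0\qquad\text{and}\qquad\eps_k\le\eps,\]
some birth-death genealogy is within $O(\eps)$ of $\Lc^k_T$. We fix such an $\eps$ and put $D=\eps G(1)$.

\subsection{Locating the sampling level}\label{locatesec}

Our first lemma rules out a second typical order of magnitude for $Y$.

\begin{lem}\label{taillem}
If $k(1-x(y_1))\le2\eta$ and $z(y_1)\ge16D$, then
\[z(1)-z(y_1)\le8\big(D+kp(y_1)\big)<z(y_1).\]
\end{lem}

\begin{proof}
Write $\delta=1-x(y_1)$, $z_1=z(y_1)$, $v=v(y_1)$ and $v^\circ=v/(64\delta)$. We first show that
\begin{equation}\label{xhalf}
1-2x(y)\le\frac1{8k}\qquad\text{whenever }y\ge y_1\text{ and }z(y)\le2z_1.
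\end{equation}
By Lemma \ref{concavelem}(ii), $\rho(v)\le8\delta$. For $w\in[v,v^\circ\wedge1]$, convexity of $\beta$ therefore gives
\[\beta(w)\ge\beta(v)\Big(1-\frac{2\rho(v)w}v\Big)\ge\frac34\beta(v),\qquad\rho(w)\le\frac43\cdot\frac wv\,\rho(v)\le\frac14.\]

Suppose that $y\le v^\circ$. Then $J(y)$ consists of a possibly empty interval $[w,v]\subset J(y_1)$ and a subinterval of $[v,v^\circ]$. Lemma \ref{concavelem}(ii) and the last display show that $\rb(y)\le1/4$. The same holds throughout $[y_1,y]$, so $X$ increases there by \eqref{diffs}. Thus $x(y)\ge\frac34(1-\delta)\ge\frac12$.

Suppose instead that $y>v^\circ$. Lemma \ref{concavelem}(i) gives $|\varphi(v)|\le|\varphi(y_1)|\le2b(v)$. Hence
\[\varphi(y)\ge\tfrac34\beta(v)(v^\circ-v)-2b(v)\ge\frac{b(v)}{100\delta},\qquad\psi'(z(y))\le\psi'(2v)\le\psi'(v)+v\psi''(v)\le5b(v).\]
By \eqref{gamder}, $1-2x=(\psi'(z)-b(y))/\varphi(y)\le500\delta\le1/(8k)$. This proves \eqref{xhalf}.

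For $k\ge3$, convexity gives $kx^{k-1}\le\frac34+k(2x-1)_+$ on $[0,1]$. In the range \eqref{xhalf} we therefore have $kx^{k-1}\dd z\le\frac78\dd z-k\dd p$. Also $\int_0^{y_1}kx^{k-1}\dd z\le G(y_1)\le z_1$. So by Lemma \ref{lowerlem}(ii),
\[D\ge R(y)\ge z-kp-z_1-\tfrac78(z-z_1)-k(p(y_1)-p)=\tfrac18(z-z_1)-kp(y_1).\]
Since $kp(y_1)\le2\eta z_1$, we have $8(D+kp(y_1))<z_1$. By continuity $z$ never reaches $2z_1$, and we may take $y=1$.
\end{proof}

From now on a subscript $*$ denotes evaluation at the point $y_*$ of the next proposition.

\begin{prop}\label{locateprop}
There are $0<y_*\le y^*\le1$ with $z_*\ge16D$ and the following properties.
\begin{itemize}
\item[(i)] $G(y_*)-G_b(y_*)\lesssim D$, $\ k\rb_*\lesssim\eps$, and $1-X_*\ge\eta/(2k)$.
\item[(ii)] If $y_*<1$, then $k(1-x_*)=\eta$, $\ z_*\asymp G(1)$, $\ k(1-x)\le2\eta$ on $[y_*,y^*]$, and $k^2\int_{y_*}^{y^*}\rb\dd z\lesssim D$.
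\item[(iii)] If $y^*<1$, then $kp(y^*)\lesssim D$ and $G(1)-G(y^*)\lesssim D$.
\end{itemize}
\end{prop}

\begin{proof}
As $z(1)\ge G(1)>32D$, there is $y_0$ with $z(y_0)=16D$, and Lemma \ref{taillem} forces $k(1-x(y_0))>2\eta$. Let $y_*$ be the first point after $y_0$ at which $k(1-x)=\eta$, and $y^*$ the first point after $y_*$ at which $k(1-x)=2\eta$. Each is taken to be $1$ if there is no such point.

On $[y_0,y_*]$ we have $1-x\ge\eta/k$. By Lemma \ref{lowerlem}(i),
\[G(y_*)\le z(y_0)+D+\int_{y_0}^{y_*}kx^{k-1}\dd z\le G_b(y_*)+(17+18\eta^{-2})D.\]
If $y_*<1$, then Lemmas \ref{lowerlem}(ii) and \ref{taillem} give $(1-\eta)z_*\le G(y_*)\le G(1)\le2z_*$. Whether or not $y_*<1$, it follows that $G_b(y_*)\ge G(1)/4$. Now
\[G(y_*)\ge z_*X_*^{k-1}\ge G_b(y_*)(1-\rb_*)^{-(k-1)},\]
so $k\rb_*\lesssim\eps$. Then $1-X_*\ge1-x_*-\rb_*\ge\eta/(2k)$, which proves (i).

For (ii), note that $-R(y_*)\le G(y_*)-G_b(y_*)\lesssim D$ and $R(y^*)\le D$. On $[y_*,y^*]$ we have $X^{k-1}\ge1-2\eta$ and $k\rb\le2\eta$, so the integral bound follows from \eqref{dR}.

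For (iii), the values of $x$ at $y_*$ and $y^*$ show that $\pi(y^*)\ge2\pi(y_*)$ and $\pi(y^*)\ge2\eta y^*/k$. Since $z'$ is non-increasing, Lemma \ref{lowerlem}(i) gives
\[D\gtrsim k^2z'(y^*)\big(\pi(y^*)-\pi(y_*)\big)\gtrsim kp(y^*).\]
Finally $G(1)-G(y^*)\le z(1)-z(y^*)+kp(y^*)\lesssim D$ by Lemma \ref{taillem}.
\end{proof}

\subsection{Choosing the birth and death rates}

Let $v_*=v(y_*)$. If $\varphi(y_*)\ge0$ put $t_0=0$; otherwise let $t_0$ be the time at which $u_t(y_*)$ reaches the midpoint of $J(y_*)$. Define
\begin{equation}\label{rates}
\tilde\gamma=\gamma(v_*),\qquad\tilde\beta=\beta(v_*)\exp\big(\Gamma_*(t_0)-\tilde\gamma t_0\big),\qquad\tilde\alpha=\tilde\beta-\tilde\gamma.
\end{equation}
Lemma \ref{concavelem}(iii) gives $\tilde\beta\ge\beta(v_*)$. By concavity of $\varphi$,
\[\tilde\alpha\ge\varphi(v_*)+(1-v_*)\beta(v_*)\ge\varphi(1)\ge0,\]
so these are the rates of a birth-death process. We mark quantities belonging to it with a tilde. We pass from $W_y$ to $\tilde W_y$ through an intermediate function $\hat W_y$, where
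\[\hat W_y(t)=1+y\beta(v_*)\int_0^te^{\Gamma_*(s)}\dd s,\qquad\tilde W_y(t)=1+y\tilde\beta\int_0^te^{\tilde\gamma s}\dd s.\]

For a smooth increasing function $V$ on $[0,T]$ with $V(0)=1$, let $\nu[V]$ be the probability measure on $[0,T]\cup\{\infty\}$ with density $\dot V/V^2$ and an atom $1/V(T)$ at $\infty$. Put $\hat\nu_y=\nu[\hat W_y]$ and $\tilde\nu_y=\nu[\tilde W_y]$, and let $\nu_y$ have density $g_y$ and an atom $1-x(y)$ at $\infty$. Write $H^2(\nu,\nu')=1-\int\sqrt{{\rm d}\nu\dd\nu'}$ for the squared Hellinger distance. Recall that $\TV\le\sqrt2H$, and that both $\TV$ and $H^2$ are subadditive over products.

\begin{lem}\label{steplem}
Let $y\in[y_*,y^*]$ and $I(y)=\int_{y_*}^y\rb(w)\dd w/w$. Then
\[\TV(\nu_y,\hat\nu_y)\lesssim X(y)\big(\rb(y)+I(y)\big),\qquad H^2(\hat\nu_y,\tilde\nu_y)\lesssim\frac y{y_*}\,kX_*\rb_*^2.\]
Moreover $\tilde W_*(T)\asymp W_*(T)$, and if $y_*<1$ then $|\tilde x_*-x_*|\lesssim\eps/k$.
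\end{lem}

\begin{proof}
By \eqref{gamder}, $0\le\Gamma_*(t)-\Gamma_y(t)\le2I(y)$. Since $0\le{\rm d}\log v(y)/{\rm d}\log y\le1$, Lemma \ref{concavelem}(ii) gives $0\le\log(\beta(v_*)/\beta(v(y)))\le16I(y)$. So by \eqref{flow},
\[\Big|1-\frac{\partial_t\hat W_y}{\partial_tW_y}\Big|\le1-\frac{\beta(v(y))}{\beta(u_t)}+e^{18I(y)}-1.\]
Lemmas \ref{distlem}(i) and \ref{concavelem}(i) now give $\TV(\nu[W_y],\hat\nu_y)\le X(2\rb+e^{18I}-1)$. Also $\TV(\nu_y,\nu[W_y])=X\rb$. This proves the first bound when $I\le1$. When $I>1$ it is trivial, since then $y>y_*$ and $X\ge1/2$.

At $y_*$ we have $\hat W_*\le W_*\le2k/\eta$, and the bound just obtained shows that $1/\hat W_*-1/W_*\le2\rb_*$ on $[0,T]$. As $k\rb_*\lesssim\eps$,
\begin{equation}\label{What}
W_*/2\le\hat W_*\le W_*.
\end{equation}

For the second bound write $u_t=u_t(y_*)$, $J=J(y_*)$ and $h(t)=\int_{t_0}^t(\gamma(u_s)-\tilde\gamma)\dd s$, so that $\partial_t\tilde W_y=e^{-h}\partial_t\hat W_y$. If $\varphi(y_*)=0$ then $h=0$ and there is nothing to prove. Otherwise use $\omega=(u_t-\min J)/|J|\in[0,1]$ as the variable in place of $t$. By \eqref{What} and \eqref{subst},
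\[\frac{\partial_t\hat W_y}{\hat W_y^2}\dd t\le\frac{4y}{y_*}\,\frac{\beta(v_*)}{\beta(u_t)}f_*(t)\dd t\le\frac{4y}{y_*}X_*\,|{\rm d}\omega|.\]
By Lemma \ref{distlem}(i) it is therefore enough to show that
\begin{equation}\label{hgoal}
\int_0^1(1-e^{-h/2})^2\dd\omega\lesssim k\rb_*^2.
\end{equation}
We have $u_t\ge\omega|J|$ and $|{\rm d}u_t|=u_t|\varphi(y_*)|\dd t/W_*$, so Lemma \ref{concavelem}(iii) gives $|{\rm d}h/{\rm d}\omega|\le2\rb_*W_*/\omega$.

If $\varphi(y_*)>0$, concavity gives $\varphi(u_t)\ge\omega\varphi(y_*)$, and so $W_*\le\omega^{-1}\wedge(2k/\eta)$. In this case $h\ge0$, and $h=0$ at $\omega=1$. Hardy's inequality yields
\[\int_0^1h^2\dd\omega\le16\rb_*^2\int_0^1\Big(\frac1\omega\wedge\frac{2k}\eta\Big)^2\dd\omega\lesssim k\rb_*^2,\]
which implies \eqref{hgoal}. If $\varphi(y_*)<0$, then by Lemma \ref{concavelem}(i)
\[|\varphi(u_t)|\ge(1-X_*)|\varphi(y_*)|+\beta(v_*)|J|(1-\omega)\ge\tfrac12(1-\omega)|\varphi(y_*)|.\]
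Thus $W_*\le2/(1-\omega)$. Since $h=0$ at $\omega=1/2$, we get $|h|\le4\rb_*|\log(\omega/(1-\omega))|$. As $(1-e^{-h/2})^2\le h^2e^{|h|}$ and $4\rb_*\le1/2$, this again gives \eqref{hgoal}.

Comparing the atoms at $\infty$, we obtain $|\hat W_*(T)^{-1/2}-\tilde W_*(T)^{-1/2}|\lesssim\eps/\sqrt k$. Together with \eqref{What} and $W_*(T)\lesssim k$, this gives $\tilde W_*(T)\asymp W_*(T)$. If $y_*<1$, then $1/\hat W_*(T)=\eta/k+O(\eps/k)$ by the first bound, and the last claim follows.
\end{proof}

\subsection{The final steps in the proof of Theorem \ref{mainthm}}

The next proposition completes the proof, and records what we need later about the parameters.

\begin{prop}\label{mainprop}
The birth-death process \eqref{rates} has genealogy $\Bc^k_{\theta,\tilde\mu}$, where $\tilde\mu=T\gamma(v_*)$ and $1+y_*\theta\asymp W_*(T)\lesssim k$. If $y_*<1$ then $y_*\theta\asymp k$. Furthermore
\[\TV(\Lc^k_T,\Bc^k_{\theta,\tilde\mu})\lesssim\eps.\]
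\end{prop}

\begin{proof}
The statements about $\theta$ follow from $1+y_*\theta=\tilde W_*(T)$ and Lemma \ref{steplem}. Let $M$ be the law of the sampled tree restricted to $\{N_T\ge k\}$, which has mass $G(1)$. Let $\tilde M$ be its birth-death analogue. We multiply both $\tilde M$ and $\tilde z$ by the constant that makes $\tilde z'(y_*)=z'(y_*)$, and split the two measures according to the value of $Y$.

\emph{The range $Y\le y_*$.} Here our sample is a uniform subsample of the $y_*$-sample. By Proposition \ref{locateprop}(i), we may discard the event that the $y_*$-sample is not binary at a cost $O(D)$. By Lemma \ref{lawlem}, given that it is binary and has size at least $k$, its topology is uniform and its depths have the law $\Sigma(\nu_*)$ of Lemma \ref{distlem}(ii). The same is true for the birth-death process with $\Sigma(\tilde\nu_*)$.

Both $\nu_*$ and $\hat\nu_*$ give mass at least $X_*/2$ to $[0,T]$ and at least $\eta/(2k)$ to $\infty$. Lemmas \ref{steplem} and \ref{distlem}(ii) therefore give
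\[\TV\big(\Sigma(\nu_*),\Sigma(\hat\nu_*)\big)\lesssim k\rb_*\lesssim\eps,\qquad H^2\big(\Sigma(\hat\nu_*),\Sigma(\tilde\nu_*)\big)\lesssim k^2\rb_*^2\lesssim\eps^2.\]
If $y_*=1$ this finishes the proof, so suppose that $y_*<1$. The masses of the two parts being compared are $p_*x_*^{k-1}/(1-x_*)$ and $p_*\tilde x_*^{k-1}/(1-\tilde x_*)$. Their ratio is $1+O(\eps)$, because $1-x_*=\eta/k$ and $|\tilde x_*-x_*|\lesssim\eps/k$. So this range contributes $O(D)$ to the total variation norm $\|M-\tilde M\|$.

\emph{The range $y_*<Y\le y^*$.} By Lemma \ref{steplem},
\[e(y):=\TV\big(\nu_y^{\otimes(k-1)},\tilde\nu_y^{\otimes(k-1)}\big)\lesssim k\rb(y)+kI(y)+\eps\sqrt{y/y_*}.\]
By \eqref{binlaw}, this range contributes at most $D+k\int_{y_*}^{y^*}(2ez'+|z'-\tilde z'|)\dd y$.

On $[y_*,y^*]$ we have $2x-1\ge3/4$, so $y^{3/4}p(y)$ is non-increasing. As ${\rm d}z=p\dd y/y$, Fubini's theorem gives, for any function $q\ge0$,
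\begin{equation}\label{hardy}
\int_{y_*}^{y^*}\Big(\int_{y_*}^yq(w)\frac{\dd w}w\Big)\dd z\le\frac43\int_{y_*}^{y^*}q\dd z.
\end{equation}
The same monotonicity gives $k\int_{y_*}^{y^*}\sqrt{y/y_*}\dd z\le4kp_*\lesssim G(1)$. With Proposition \ref{locateprop}(ii), these two bounds show that $k\int_{y_*}^{y^*}e\dd z\lesssim D$.

Next, $(\log z')'=-2x/y\ge-2/y$, while $(\log\tilde z')'=-2/(y+\tilde\pi)$ with $\tilde\pi$ constant. So for all $y\ge y_*$,
\begin{equation}\label{ztilde}
\tilde z'(y)\le\tilde x_*^{-2}z'(y_*)(y_*/y)^2\le2z'(y_*)(y_*/y)^2\le2z'(y).
\end{equation}
Since $|x-\tilde x|\le e$, we deduce that
\[|z'-\tilde z'|\le2z'\,|\log(z'/\tilde z')|\le4z'\int_{y_*}^ye(w)\frac{\dd w}w.\]
Using \eqref{hardy} once more, this range also contributes $O(D)$.

\emph{The range $Y>y^*$.} This is empty unless $y^*<1$. Its $M$-mass is $O(D)$ by Proposition \ref{locateprop}(iii). By \eqref{ztilde}, its $\tilde M$-mass is at most
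\[k\int_{y^*}^1\tilde z'\dd y\le2kz'(y_*)\frac{y_*^2}{y^*}\le2kp(y^*)\lesssim D.\]

Altogether $\|M-\tilde M\|\lesssim\eps G(1)$, and normalising the two measures gives the result.
\end{proof}

\section{The near-critical scaling limit}\label{nearsec}

\subsection{The domain of attraction}

\begin{proof}[Proof of Theorem \ref{domainthm}]
Clearly (b) implies (a). We begin with a consequence of the first condition in \eqref{criterion}. It says that $\Psi_T(\lambda)=Tn\psi(\lambda/n)$ tends to $\Psi(\lambda)=\lambda^2-\mu\lambda$. Since $\Psi_T$ is convex and $\Psi_T'$ is concave, the first two derivatives converge too, locally uniformly on $(0,\infty)$. The function $U^T_t(\lambda)=nu_{tT}(\lambda/n)$ solves $\dot U=-\Psi_T(U)$. Hence, uniformly in $t\in[0,1]$ and together with its derivative in $\lambda$,
\begin{equation}\label{Ulimit}
U^T_t(\lambda)\to U_t(\lambda)=\frac{\lambda e^{\mu t}}{1+\lambda\int_0^te^{\mu s}\dd s}.
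\end{equation}
Put $\kappa=\int_0^1e^{\mu s}\dd s$ and $z_\infty=U_1(\infty)=e^\mu/\kappa$, and note that $z_\infty>\mu\vee0$.

\emph{(c) implies (b).} For large $\lambda$ let $\tau=T^{-1}\int_{\lambda/n}^1\dd v/\psi(v)$. Then $u_{\tau T}(1)=\lambda/n$, so $nz(1)=U^T_{1-\tau}(\lambda)$. Letting $T\to\infty$ and then $\lambda\to\infty$ shows that $nz(1)\to z_\infty$. Consider the density of the rescaled depths on the event that the tree is binary, under $\Lc^k_T$. By \eqref{binlaw}, the bound $G(1)\le z(1)$ and Fatou's lemma, its lower limit is at least
\[\frac k{z_\infty}\int_0^\infty U_1'(\lambda)\prod_{i=1}^{k-1}\lambda U_{t_i}'(\lambda)\dd\lambda.\]
The substitution $\xi=\kappa\lambda$ identifies this as the density under $\Bc^k_{\infty,\mu}$. It has integral one and the topologies agree, so (b) follows as in Scheff\'e's lemma.

\emph{(a) implies (c).} Constants may now depend on $k$ and $\mu$. A multiple merger makes two depths equal, and this is a closed event of limiting probability zero. Hence $\eps_k\to0$. We apply Section \ref{BDsec} with $\eps=\eps_k+1/T$, and find that the depths under $\Bc^k_{\theta,\tilde\mu}$ converge to those under $\Bc^k_{\infty,\mu}$.

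A single depth has distribution function $\Phi_\theta\circ c_{\tilde\mu}$, where
\[\Phi_\theta(s)=\E\Big[\frac{(1+\xi)s}{1+\xi s}\Big]\in[s,\Phi_\infty(s)].\]
Evaluating at $t=1/2$ shows that $\tilde\mu$ stays bounded. Also $\Phi_\theta(s)\le(1+\theta)s$, whereas $\Phi_\infty(s)/s\to\infty$ as $s\to0$. Therefore $\theta\to\infty$, and then $\tilde\mu\to\mu$ because $\Phi_\infty$ is strictly increasing. Proposition \ref{mainprop} now gives $y_*\to0$ and $Ty_*\tilde\beta\asymp y_*\theta\asymp1$.

We claim that $v_*\asymp y_*$ and $\tilde\beta\asymp\beta(v_*)$. If $\varphi(y_*)\ge0$, both hold with equality. Otherwise $\varphi(v_*)<0$, and Lemma \ref{concavelem}(i) gives
\[|\varphi(y_*)|\le2b(v_*)\le2\gamma(v_*)\lesssim1/T.\]
The claim follows, since $0\le\log(v_*/y_*)\le T|\varphi(y_*)|$ and $0\le\log(\tilde\beta/\beta(v_*))\le2\rb_*T|\varphi(y_*)|$.

Set $n=T\beta(v_*)$, so that $nv_*\asymp1$ and $n\to\infty$. By Lemma \ref{concavelem}(ii), $\rho(v_*)\to0$. Now $\P(L_v\ge j)$ is non-decreasing in $v$ and $v^{-j}\P(L_v\ge j)$ is non-increasing. So \eqref{binom} shows that $\rho(\lambda/n)\to0$, and hence $\beta(\lambda/n)/\beta(v_*)\to1$, locally uniformly in $\lambda>0$. Thus
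\[T\varphi(\lambda/n)=nv_*-\tilde\mu+T\int_{v_*}^{\lambda/n}\beta\longrightarrow\lambda-\mu.\]

We may therefore use \eqref{Ulimit}, which gives $x(\lambda/n)\to\kappa\lambda/(1+\kappa\lambda)$. For large fixed $\lambda$ we have $\lambda/n\ge y_*$, and Lemma \ref{taillem} applies at $y_1=\lambda/n$ once $T$ is large. As $nD\lesssim\eps nv_*\to0$,
\[U_1(\lambda)\le\liminf nz(1)\le\limsup nz(1)\le U_1(\lambda)+8k\lambda U_1'(\lambda).\]
Letting $\lambda\to\infty$ gives $nz(1)\to z_\infty$. Finally, for $\lambda>\mu\vee0$, the backward equation gives
\[\frac1T\int_{\lambda/n}^1\frac{\dd v}{\psi(v)}=\frac1T\int_{z(\lambda/n)}^{z(1)}\frac{\dd v}{\psi(v)}\longrightarrow\int_{U_1(\lambda)}^{z_\infty}\frac{\dd w}{\Psi(w)},\]
and the right-hand side tends to zero as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairprop}]
Let $A$ have the given distribution function $F$, and put $\ell(t)=\int_0^t(1-F/2)$. Let $Z$ equal $\ell(A)$ or $2$ according to a fair coin. Take $r=1$. Given $m=\lceil e^{TZ}\rceil$, let $L=m$ with probability $1/m$ and $L=0$ otherwise. Then
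\[\varphi(v)=\E\Big[1-\frac{1-(1-v)^m}{mv}\Big],\qquad\psi'(v)=\E[1-(1-v)^{m-1}].\]
At $v=e^{-Ts}$ both converge to $\P(Z>s)$. By monotonicity, the convergence is uniform on $[0,3/2]$, where the limit is continuous and at least $1/2$.

For fixed $y\in(0,1]$, the function $s(t)=-T^{-1}\log u_{tT}(y)$ solves $\dot s=\varphi(e^{-Ts})$. It therefore converges to the solution of $\dot s=\P(Z>s)$ with $s(0)=0$, which is $\ell$. By \eqref{gamder} and \eqref{flow},
\[2\int_0^{tT}g_y\to\frac{F(t)}2,\qquad x(y)\to\frac14,\qquad\frac{yz'(y)}{z(y)}=1-X(y)\to\frac12.\]
The last limit shows that the probability densities $z'(y)/z(1)$ converge to $1/(2\sqrt y)$, pointwise and hence in $L^1$. By \eqref{binlaw}, the probability that $N_T\ge2$ and the pair has depth at most $tT$ is $(F(t)/2+o(1))z(1)$. This proves the first claim. The probability that $N_T\ge3$ and a sample of three is binary is $(3/16+o(1))z(1)$, while
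\[\P(N_T\ge3)=z(1)-p(1)(1+x(1))=(3/8+o(1))z(1).\qedhere\]
\end{proof}

\subsection{The rate of convergence}

We now assume \eqref{HJRhyp} and take $T$ large. Constants may depend on $r$ and the family of offspring distributions, but not on $k$, $T$ or $y$.

\begin{lem}\label{nearlem}
For $y\in(0,1]$ and $t\le T$ we have $u_t\asymp y/(1+ty)$, $W_y(t)\asymp1+ty$, $z'\asymp(1+Ty)^{-2}$ and $X\asymp1\wedge Ty$. If $y\gtrsim1/T$ then $\rb(y)\asymp\Theta_T(y)/y$. Whenever $y'/y\in[1/\lambda,\lambda]$, we have $\rb(y')\lesssim\lambda^2\rb(y)$. Finally, there is a constant $y_1\in(0,1)$ such that $\rb\le1/20$ on $(0,y_1]$.
\end{lem}

\begin{proof}
We have $\beta\asymp1$, since $\beta(0+)=r\E[L(L-1)]/2$ and uniform integrability bounds $\beta(1)=r\P(L\ge2)$ from below. Also $\gamma(0+)=-\varphi(0+)=O(1/T)$. The equation
\[\partial_t\frac1{u_t}=-\frac{\gamma(0+)}{u_t}+\frac1{u_t}\int_0^{u_t}\beta\]
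then gives $1/u_t\asymp1/y+t$. In particular $u_t>w$ for a time at most $O(1/w)$, so
\[|\Gamma_y(t)-t\gamma(0+)|\le\int_0^T\int_0^{u_s}w|\beta'(w)|\dd w\dd s\lesssim\int_0^1|\beta'|\lesssim1.\]
Now \eqref{flow} gives $f_y(t)\asymp y/(1+ty)^2$ and the estimates for $W_y$, $z'$ and $X$.

By \eqref{binom},
\begin{equation}\label{rhoest}
\rho(v)\asymp v^{-2}\,\E[(1\wedge Lv)^3;\,L\ge3]\le\E[L^2(1\wedge Lv)].
\end{equation}
The right-hand side is uniformly small for small $v$, which gives $y_1$. Also $\rho(v')\lesssim\lambda^2\rho(v)$ when $v'/v\in[1/\lambda,\lambda]$. Hence $\rb(y)\asymp\rho(y)$ for $y\le1/T$. For $y\gtrsim1/T$, the substitution $v=y/(1+ty)$ and \eqref{rhoest} give
\[\rb(y)\asymp\frac1y\int_{y/(1+Ty)}^y\rho(v)\dd v\asymp\frac{\Theta_T(y)}y.\]
The comparison of $\rb(y')$ with $\rb(y)$ follows, since $\Theta_T$ is non-decreasing and $\Theta_T(y)/y^2$ is non-increasing.
\end{proof}

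\begin{lem}\label{epslem}
For $3\le k\le T/2$, $\eps_k$ is comparable to the last term in \eqref{rate}.
\end{lem}

\begin{proof}
Since $zX^{k-1}\le G\le z$, we have $G(1)\asymp1/T$. Let $Q$ be the measure $kX^{k-1}(1\wedge k\rb)\dd z$. Lemma \ref{lowerlem}(ii) gives $\eps_kG(1)\gtrsim Q(0,y_1]$. In the other direction, Lemma \ref{lawlem} shows that at $y=1$,
\[G(1)\le z-p\sum_{j=0}^{k-2}x^j=zX^{k-1}+p\sum_{j=0}^{k-2}(X^j-x^j).\]
By \eqref{diffs}, ${\rm d}(zX^{k-1})\le kX^{k-1}\dd z$. Subtracting $\int_0^1kx^{k-1}\dd z$, we get
\[\eps_kG(1)\le Q(0,1]+kp(1)(1\wedge k\rb(1)).\]
By Lemma \ref{nearlem}, both the last term and $Q(y_1,1]$ are $O(Q(y_1/2,y_1])$. Therefore $\eps_k\asymp TQ(0,1]$.

For $y\ge k/T$ we have $X^{k-1}\asymp1$ and $z'\asymp(Ty)^{-2}$, so $TQ[k/T,1]$ is comparable to the last term in \eqref{rate}. It remains to treat $y=sk/T$ with $s\le1$. For some constant $c>0$, we have $X^{k-1}\le e^{-c/s}$ if $s\ge1/k$, and $X^{k-1}\lesssim(ks)^2e^{-ck}$ if $s\le1/k$. In both cases $kX^{k-1}z'\lesssim s^2/k$. Since $\rb(y)\lesssim s^{-2}\rb(k/T)$,
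\[Q(0,k/T]\lesssim T^{-1}\big(1\wedge k\rb(k/T)\big)\lesssim Q[k/T,2k/T].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratethm}]
Let $k\ge3$ and $d=\TV(\Lc^k_T,\Bc^k_{\infty,\mu})$, so that $d\ge\eps_k$. Uniform integrability gives $\mu_T\to\mu$. If $\eps_k>\eps_0/2$, then $d\asymp1$, and \eqref{rate} follows from Lemma \ref{epslem} when $k\le T/2$. Otherwise apply Section \ref{BDsec} with $\eps=\eps_k+T^{-2}$. Either $y_*=1$ and $W_*(T)\lesssim k$, or $X_*\ge1/2$ and $W_*(T)\asymp k$. In both cases Lemma \ref{nearlem} and Proposition \ref{mainprop} give
\[v_*\asymp y_*\asymp1\wedge(k/T),\qquad\theta\asymp T.\]

To estimate $\tilde\mu$, note that
\[\gamma(v)=r(\E[a_L(v)]-1),\qquad\text{where}\quad a_l(v)=\sum_{j<l}\P({\rm Bin}(j,v)\le1).\]
We have $a_l=l$ for $l\le2$, $\ |a_l(1/T)-l|\le l^3/T^2$ for $l\le T$, and $0\le a_l(1/T)\le2T$ for all $l$. Hence $|T\gamma(1/T)-\mu_T|\le rT\Theta_T(1/T)$. By \eqref{rhoest} and $\gamma'=-2\rho\beta$, we also have $|\gamma(v_*)-\gamma(1/T)|\lesssim\Theta_T(y_*)$. Therefore
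\[|\tilde\mu-\mu_T|\lesssim T\Theta_T(y_*)\asymp Ty_*\rb_*\lesssim k\rb_*\lesssim\eps.\]

In particular $\tilde\mu$ is bounded, and Lemma \ref{familylem} gives
\[\tilde d:=\TV(\Bc^k_{\theta,\tilde\mu},\Bc^k_{\infty,\mu})\asymp1\wedge\Big(\frac kT+|\tilde\mu-\mu|\Big).\]
We know that $|d-\tilde d|\lesssim\eps_k+T^{-2}$, that $d\ge\eps_k$, and that $\tilde d\gtrsim1/T$. So $d\asymp\eps_k+\tilde d$. With Lemma \ref{epslem}, this proves \eqref{rate} and the statement about $k>T/2$.

For the last assertion put $a=T\Theta_T(k/T)$. By the monotonicity properties of $\Theta_T$, the last term in \eqref{rate} lies between
\[\int_1^2\Big(1\wedge\frac as\Big)\frac{\dd s}{s^2}\qquad\text{and}\qquad\int_1^\infty(1\wedge as)\frac{\dd s}{s^2}.\]
It therefore tends to zero if and only if $a$ does.
\end{proof}

\appendix
\section{Two lemmas on distances}

\begin{lem}\label{distlem}
(i) For smooth increasing functions $V_1,V_2$ with $V_1(0)=V_2(0)=1$,
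\[\TV(\nu[V_1],\nu[V_2])\le\int_0^T\frac{|\dot V_1-\dot V_2|}{V_1^2}\dd t,\qquad H^2(\nu[V_1],\nu[V_2])\le2\int_0^T\frac{(\dot V_1^{1/2}-\dot V_2^{1/2})^2}{V_1^2}\dd t.\]
(ii) Let $\nu,\nu'$ be probability measures on $[0,T]\cup\{\infty\}$ giving masses $a,a'\in(0,1)$ to $[0,T]$. Conditioning both on $[0,T]$ multiplies $\TV$ by at most $2/a$ and $H^2$ by at most $4/a$. Let $\Sigma(\nu)$ be the law of the sequence made of $k-1$ independent draws from $\nu$ conditioned on $[0,T]$, followed by independent draws from $\nu$ stopped just before the first $\infty$. With $c=2k/a+1/(1-a)$,
\[\TV(\Sigma(\nu),\Sigma(\nu'))\le c\,\TV(\nu,\nu'),\qquad H^2(\Sigma(\nu),\Sigma(\nu'))\le2c\,H^2(\nu,\nu').\]
\end{lem}

\begin{proof}
(i) Define $V$ by $V(0)=1$ and $\dot V=\dot V_1\vee\dot V_2$. Then $V\ge V_i$, so the positive part of $\nu[V]-\nu[V_i]$ has mass at most $\int(\dot V-\dot V_i)/V^2$. Adding these bounds for $i=1,2$ proves the first inequality. For the second, take $V=(V_1+V_2)/2$. Since $V_1V_2\le V^2$,
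\[1-H^2\ge\int_0^T\frac{(\dot V_1\dot V_2)^{1/2}}{V^2}\dd t+\frac1{V(T)}=1-\frac12\int_0^T\frac{(\dot V_1^{1/2}-\dot V_2^{1/2})^2}{V^2}\dd t,\]
and $V\ge V_1/2$.

(ii) In any normed space, $\|f/\|f\|-g/\|g\|\|\le2\|f-g\|/\|f\|$. Applying this to densities in $L^1$, and to their square roots in $L^2$, gives the claim about conditioning. It remains to compare the stopped sequences. Coupling them draw by draw costs at most $\TV(\nu,\nu')/(1-a)$. Let $h_0$ and $h_\infty$ be the contributions of $[0,T]$ and $\{\infty\}$ to $\int\sqrt{{\rm d}\nu\dd\nu'}$. Then the squared Hellinger distance between the stopped sequences is
\[1-\frac{h_\infty}{1-h_0}=\frac{H^2(\nu,\nu')}{1-h_0},\]
and $1-h_0\ge1-\sqrt a\ge(1-a)/2$.
\end{proof}

\begin{lem}\label{familylem}
Uniformly over $k\ge3$, $\theta\in(0,\infty)$ and $\mu,\mu'$ in a fixed bounded set,
\[\TV(\Bc^k_{\theta,\mu'},\Bc^k_{\infty,\mu})\asymp1\wedge\Big(\frac k\theta+|\mu-\mu'|\Big).\]
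\end{lem}

\begin{proof}
We start with the upper bound. The law $\Bc^k_{\theta,\mu'}$ is obtained from $\Bc^k_{\infty,\mu'}$ by conditioning on $\xi<\theta$, so their distance is at most $1\wedge(k/\theta)$.

To compare $\Bc^k_{\infty,\mu}$ with $\Bc^k_{\infty,\mu'}$, put $\lambda=\dot c_\mu(0)/\dot c_{\mu'}(0)$. As $1/\xi$ has a decreasing density, the laws of $\xi$ and $\lambda\xi$ are within $|\log\lambda|\lesssim|\mu-\mu'|$ of each other. Given $\xi$, let $V_1=1+\xi c_\mu$ and $V_2=1+\lambda\xi c_{\mu'}$, so that $\dot V_2/\dot V_1=e^{(\mu'-\mu)t}$. Lemma \ref{distlem}(i), with $T=1$, gives
\[H^2(\nu[V_1],\nu[V_2])\lesssim|\mu-\mu'|^2\int_0^1\frac{\xi t^2\dd t}{(1+\xi t)^2}\le|\mu-\mu'|^2\frac\xi{(1+\xi)^2}.\]
Conditioning on $[0,1]$ produces the laws \eqref{family}. The squared Hellinger distance between the two collections of $k-1$ depths is thus $O(|\mu-\mu'|^2k/(1+\xi))$. Since $\E[k/(1+\xi)]\le1$, the upper bound follows.

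For the lower bound fix $\delta\in(0,1)$, and call a depth $t$ \emph{small} if $c_\mu(t)\le\delta/(1+\theta)$. Let $E$ be the event that more than half of the $k-1$ depths are small. Under $\Bc^k_{\theta,\mu'}$, given $\xi$, each depth is small with probability $O(\delta(1+\xi)/(1+\theta))$. On $E$ at least a quarter of all pairs of depths are both small, so Markov's inequality gives
\[\Bc^k_{\theta,\mu'}(E)\lesssim\delta^2\,\E\Big[\Big(\frac{1+\xi}{1+\theta}\Big)^2\Big]\le\delta^2\Big(1\wedge\frac k{1+\theta}\Big).\]
Under $\Bc^k_{\infty,\mu}$, if $\xi\ge3(1+\theta)/\delta$ then each depth is small with probability at least $3/4$, and $E$ has probability at least $1/2$. Hence $\Bc^k_{\infty,\mu}(E)\gtrsim\delta(1\wedge\frac k{1+\theta})$. Taking $\delta$ to be a small constant shows that the distance is at least a constant times $1\wedge(k/\theta)$.

By the triangle inequality, the distance is then also at least a constant times $\TV(\Bc^k_{\infty,\mu'},\Bc^k_{\infty,\mu})$. Restricting $\Bc^k_{\infty,\mu}$ to particles $1$ and $2$ gives $\Bc^2_{\infty,\mu}$, as one sees by letting $\theta\to\infty$ in \eqref{BDlaw}. By \eqref{family}, the probability that this pair has depth at most $1/2$ is a function of $c_\mu(1/2)=1/(1+e^{\mu/2})$ with a positive continuous derivative. So the last distance is at least a constant times $|\mu-\mu'|$.
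\end{proof}

\end{document}
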